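\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Riem}{\mathrm{Riem}}
\newcommand{\Ricci}{\mathrm{Ricci}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ep}{\varepsilon}

\newtheorem{defi}{Definition}[section]
\newtheorem{prob}[defi]{Problem}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{rema}[defi]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the local estimate for flows whose speed or height
is at most $\frac ct$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of M.~Simon says that a Ricci flow with $|\Riem|\le \frac ct$
keeps a local initial curvature bound for a controlled time. We prove it
by examining a single minimum of $|\Riem|^{-1/2}$ plus the energy of a path.
The proof needs only the evolution inequality for $|\Riem|^2$ and the first
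and second variation of energy. It also improves the known exponential
dependence on $c$ to a quadratic one, which is optimal.
\end{abstract}

\section{A local estimate for Ricci flows whose speed is at most $\frac ct$}

A Ricci flow, as introduced by R.~Hamilton \cite{Ha82}, is a smooth family
of metrics $(M^n,g(t))_{t\in[0,T)}$ with
\[
\partial_t g=-2\,\Ricci(g),\qquad g(0)=g_0 .
\]
We do not assume completeness. Norms and derivatives at time $t$ are taken
with respect to $g(t)$. From the evolution equation of the curvature tensor
\cite[Theorem 7.1]{Ha82} one has the standard inequality (see also \cite{CLN})
\begin{equation}\label{evol}
(\partial_t-\Delta)|\Riem|^2\le 16\,|\Riem|^3 .
\end{equation}
This is the only result about Ricci flow that we shall use.

Flows starting from rough data often satisfy $|\Riem|\le\frac ct$, and so do
the flows in G.~Perelman's pseudolocality theorem \cite[Section 10]{Pe}.
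Such a bound does not distinguish the regions where $g_0$ is rough from those
where it is regular. This leads to the following question.

\begin{prob}
Suppose that $|\Riem|\le\frac ct$ and that $g_0$ has controlled curvature on
some ball. Does the control persist inside the ball for a definite time,
whatever happens outside?
\end{prob}

M.~Simon \cite[Theorem 1.3]{Si} showed that it does. He rescales at a first
point of failure, distinguishes two cases, and appeals to a separate
localisation lemma, proved with Hessian comparison and Calabi's trick.
B.-L.~Chen \cite[Theorem 3.1, Corollary 3.2]{Ch} independently obtained a
version for geodesic balls. His proof, the most direct earlier one that we
know, combines iterated point picking, a cutoff function, an integrated
differential inequality, and both parts of Perelman's distance lemma
\cite[Lemma 8.3]{Pe}. P.~Lu \cite{Lu} gives a related argument with the
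conjugate heat kernel. The estimate can also be deduced from the local
maximum principle of Lee and Tam \cite[Theorem 1.1]{LT}, recently sharpened
by Flower \cite{Fl}. These principles are proved by successive improvements
of a decay rate, using Perelman's cutoff functions and the shrinking balls
lemma of Simon and Topping \cite[Lemma 3.2]{ST}.

The proof below needs no point picking, no iteration, no comparison theorem
and no lemma on the distortion of distances, and it never meets the cut
locus. To state the theorem, we write $I$ for the Euclidean metric and $B_r$
for the open Euclidean ball of radius $r$ about $0\in\mathbb R^n$.

\begin{defi}
Let $c\ge1$. We call $(B_r,g)$ geometrically bounded by $c$ if, on $B_r$,
\[
|\Riem(g)|\le\frac cr\qquad\text{and}\qquad \frac1c\,I\le g\le c\,I .
\]
\end{defi}

In \cite[Definition 1.2]{Si} the bounds on the metric are printed with $c$
and $\frac1c$ interchanged. The form above is the one used in the proof there.

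\begin{theo}[Simon]\label{main}
Let $\delta>0$, and let $(B_{1+\delta},g(t))_{t\in[0,T)}$ be a Ricci flow
with $t\,|\Riem|\le c_0$. Suppose that $(B_1,g_0)$ is geometrically bounded
by $c_0$, and let $\dist(x)=1-|x|$ be the Euclidean distance to
$\partial B_1$. Then there is an $N=N(c_0,n)$ such that
\[
|\Riem|(x,t)\,\dist^2(x)<N
\]
for all $(x,t)\in B_1\times[0,T)$ with $\dist^2(x)\ge Nt$. Moreover,
$(B_{1/(4N)},g(t))$ is geometrically bounded by $e\,c_0$ for all
$t\in[0,T)$ with $t\le\frac1{4N}$.
\end{theo}

\begin{proof}
Put $b=8n+25$ and $N=(4bc_0)^2$. Given $x\in B_1$, let
$r=\dist(x)/\sqrt{c_0}$. Since $g_0\ge I/c_0$, the $g_0$-ball of radius $r$
about $x$ lies in $B_1$. So it has compact closure in $B_{1+\delta}$, and on
it $|\Riem(g_0)|\le c_0\le r^{-2}$. Lemma \ref{key} below, with
$k(t)=\sqrt{c_0/t}$, gives
\begin{equation}\label{est}
|\Riem|^{-1/2}(x,t)\ \ge\ r-2b\sqrt{c_0t}
\ =\ \frac{\dist(x)-\frac12\sqrt{Nt}}{\sqrt{c_0}} .
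\end{equation}
If $\dist^2(x)\ge Nt$, it follows that $|\Riem|(x,t)\,\dist^2(x)\le4c_0<N$.

If $|x|$ and $t$ are at most $\frac1{4N}$, the numerator in \eqref{est} is
at least $\frac34-\frac1{4N}\ge\frac23$. Hence
$|\Riem|(x,t)\le\frac94c_0<e\,c_0$. At such points
$|\partial_t\log g(X,X)|\le5nc_0\le4N$ for every vector $X\ne0$.
Integrating in time gives $e^{-1}g_0\le g(t)\le e\,g_0$, which completes the
second claim.
\end{proof}

It remains to prove the lemma. It regards $|\Riem|^{-1/2}$ as a length,
infinite where the curvature vanishes, and bounds the speed at which small
values of this length can approach a given point.

Two ideas in the proof are borrowed. The test function $\phi$, and the
cancellation of Ricci terms which it produces, come from Hamilton
\cite[Section 17]{Ha95} and Perelman \cite[Lemma 8.3]{Pe}. Working on a
shrinking region and invoking the $\frac ct$ bound at the extremal point is
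how Simon treats the heat equation in \cite[Section 2]{Si}. What we add is
the functional $F$ below, which controls the curvature and the approach of
the boundary in one computation.

\begin{lemm}\label{key}
Let $(M^n,g(t))_{t\in[0,T)}$ be a Ricci flow, and suppose that the open
$g_0$-ball $B$ of radius $r$ about $x$ has compact closure. Let
$k:(0,T)\to(0,\infty)$ be continuous and integrable near $0$. Assume that,
on $B$,
\[
|\Riem|(\cdot,0)\le r^{-2}\qquad\text{and}\qquad
|\Riem|(\cdot,t)\le k(t)^2\quad\text{for }t\in(0,T).
\]
Then, with $b=8n+25$,
\[
|\Riem|^{-1/2}(x,t)\ \ge\ r-b\int_0^tk\qquad\text{for all }t\in[0,T).
\]
\end{lemm}

\begin{proof}
By parabolic scaling we may take $r=1$. Set $v=|\Riem|^{-1/2}$ on $B$ and
$v=0$ outside $B$. Then $v:M\times[0,T)\to[0,\infty]$ is lower
semicontinuous. At points of $B$ where $v$ is finite it is smooth, and
substituting $|\Riem|^2=v^{-4}$ in \eqref{evol} gives
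\begin{equation}\label{veq}
(\Delta-\partial_t)v\le\frac{4+5|\nabla v|^2}{v}.
\end{equation}
For a path $\gamma:[0,1]\to M$ of finite energy with $\gamma(0)=x$, define
\[
F(\gamma,t)=v(\gamma(1),t)+\int_0^1|\gamma'|^2_{g(t)}\,ds+b\int_0^tk .
\]
We show that $F\ge1$. For the constant path, this is the assertion of the
lemma. It holds at $t=0$: a path ending in $B$ has $v\ge1$ at its endpoint,
and any other path has length, and hence energy, at least $1$.

Suppose that $F<1$ for some path at some time $\tau$, and minimise $F$ over
all paths and all $t\in[0,\tau]$. If a path first leaves $B$ at $s=\sigma$,
replacing it by $s\mapsto\gamma(\sigma s)$ does not increase $F$. So there is
a minimising sequence of paths in the compact set $\overline B$. By
Arzel\`a--Ascoli and the lower semicontinuity of $v$ and of the energy, the
minimum is attained at some $(\gamma,t)$ with $\gamma\subset\overline B$.
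Since $F(\gamma,t)<1$, we have $t>0$. Since $\gamma$ has least energy among
all paths in $M$ with the same endpoints, it is a $g(t)$-geodesic, and
$|\gamma'|<1$. Write $y=\gamma(1)$ and $k=k(t)$, and set
\[
\phi(s)=\begin{cases}
\min\{1,\,ks\}&\text{if }y\in B,\\
\min\{1,\,ks,\,k(1-s)\}&\text{if }y\notin B.
\end{cases}
\]
If $y\in B$, then $\frac1k\le v(y,t)<1$, so $v$ is smooth near $(y,t)$ and
$\phi(1)=1$. If $y\notin B$, then $\phi(1)=0$ and $v(y,\cdot)\equiv0$. In
that case the variations below fix $y$, and the terms involving $v$ in
\eqref{time}--\eqref{sum} are absent.

First we vary the time. Decreasing $t$ cannot decrease $F$, so
\begin{equation}\label{time}
\partial_tv(y,t)-2\int_0^1\Ricci(\gamma',\gamma')\,ds+bk\le0 .
\end{equation}
Next we vary the path. Take a parallel orthonormal frame $e_1,\dots,e_n$
along $\gamma$, and consider the paths
$s\mapsto\exp_{\gamma(s)}(\ep\phi(s)e_i(s))$. If $y\in B$, the first
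variation gives $\nabla v(y,t)=-2\gamma'(1)$, so $|\nabla v|\le2$ there.
The curves obtained by fixing $s$ are geodesics, so the second variation of
energy has no boundary term. Summing the second derivatives of $F$ at
$\ep=0$ over $i$ gives
\begin{equation}\label{space}
\Delta v(y,t)
+2\int_0^1\bigl(n\phi'^2-\phi^2\,\Ricci(\gamma',\gamma')\bigr)\,ds\ge0 .
\end{equation}
Together, \eqref{time} and \eqref{space} yield
\begin{equation}\label{sum}
bk\le(\Delta-\partial_t)v(y,t)
+2\int_0^1\bigl(n\phi'^2+(1-\phi^2)\,\Ricci(\gamma',\gamma')\bigr)\,ds .
\end{equation}
The first term on the right, when present, is at most $24/v\le24k$ by
\eqref{veq}. The integrand vanishes outside a set of measure at most $2/k$.
It is at most $2nk^2$, because $|\phi'|\le k$ and
$\Ricci(\gamma',\gamma')\le nk^2$. Therefore $bk\le24k+8nk$, contradicting
the choice of $b$.
\end{proof}

This completes the proof of Theorem \ref{main}. The following remarks record
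what else the lemma gives.

\begin{rema}
Take $k^2=K/t$ in Lemma \ref{key}, and write $v=|\Riem|^{-1/2}(x,t)$. Then
$r\le v+2b\sqrt{Kt}$ and $\sqrt t\le\sqrt K\,v$, so
\[
|\Riem|(x,t)\le(1+2bK)^2\,r^{-2}\qquad\text{for all }t\in[0,T).
\]
The constant in \cite[Corollary 3.2]{Ch} is $e^{C(n)K}$.

The order $K^2$ cannot be lowered. Hamilton's cigar
$g(t)=I/(e^{4t}+|z|^2)$ on $\mathbb R^2$ has
$|\Riem|=4e^{4t}/(e^{4t}+|z|^2)$. Let $r\ge3$, and let $|x|=\sinh2r$, so that
$x$ is at $g_0$-distance $2r$ from the origin. On the $g_0$-ball of radius
$r$ about $x$ we have $|\Riem(g_0)|\le4/\cosh^2r\le r^{-2}$. For $t\le r$ we
have $t|\Riem|\le K:=4r$. At time $t=r$, however,
$r^2|\Riem|(x,t)\ge2r^2=K^2/8$. Products with $\mathbb R^{n-2}$ give examples
in every dimension $n\ge 2$.
\end{rema}

\begin{rema}
Lemma \ref{key} also applies when $|\Riem|\le c\,t^{-p}$ with $p<2$. The same
integrability condition on $k$ appears in \cite[Lemma 3.2]{ST} and in
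\cite{Fl}.
\end{rema}

\section{A local estimate for subsolutions of the heat equation whose height
is at most $t^{-p}$}

This section is not needed for Theorem \ref{main}. It shows that the same
functional handles the heat equation on Euclidean space, where the least
energy of a path is simply the squared distance between its ends.

\begin{lemm}\label{heat}
Let $p>0$, and let $f\ge0$ be smooth on $\overline B_r\times[0,T)$ with
\[
\partial_tf\le\Delta f,\qquad f(\cdot,0)\le r^{-2p},\qquad t^pf\le1 .
\]
Then $f(0,t)\le(1+b)^{2p}\,r^{-2p}$ for all $t\in[0,T)$, where $b=16p+4n+9$.
\end{lemm}

\begin{proof}
Scale so that $r=1$, and put $v=f^{-1/(2p)}$. Then $v\ge\sqrt t$, and
$(\Delta-\partial_t)v\le(2p+1)|\nabla v|^2/v$ wherever $f>0$. The function
\[
F(y,t)=v(y,t)+|y|^2+b\sqrt t
\]
is at least $1$ when $t=0$ or $|y|=1$. Suppose that its minimum over some
$\overline B_1\times[0,\tau]$ is less than $1$. At a minimum point we have
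$|y|<1$, $0<\sqrt t\le v<1$ and $|\nabla v|=2|y|\le2$. Hence
\[
0\ge(\partial_t-\Delta)F
\ge\frac b{2\sqrt t}-\frac{4(2p+1)}{\sqrt t}-2n>0,
\]
which is impossible. Thus $1\le v(0,t)+b\sqrt t\le(1+b)\,v(0,t)$.
\end{proof}

Applying Lemma \ref{heat} on the ball of radius $(1-|x|)/4$ about each
$x\in B_1$ recovers \cite[Lemmas 2.1 and 2.2]{Si}, up to the values of the
constants.

\end{document}
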